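# Local steps accelerate SCAFFOLD under client sampling, but not under cyclic participation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to the square root of a logarithm, how many communication rounds SCAFFOLD needs when only $S$ of $N$ clients take part in each round. The objectives are smooth and strongly convex with condition number $\kappa$, and no similarity between clients is assumed. Let $n=N/S$. Under uniform client sampling, the unmodified algorithm reaches accuracy $\varepsilon$ in $\mathcal O\big((n+\sqrt{n\kappa\log(2+\kappa/n)})\log(1/\varepsilon)\big)$ rounds, which improves the known bound $\mathcal O((n+\kappa)\log(1/\varepsilon))$. No tuning does better than $n+\sqrt{n\kappa}$. If instead $n\ge3$ cohorts take turns, the best worst-case complexity is $\Theta(n\kappa\log(1/\varepsilon))$ for large $\kappa$, and the accelerated parameters can lead to divergence.

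**Keywords:** federated optimization, SCAFFOLD, partial participation, local steps, lower bounds

**Mathematics Subject Classification:** 65K05, 68W15, 90C06, 90C25

## 1 Introduction

Let $f_1,\dots,f_N$ be $\mu$-strongly convex and $L$-smooth functions on a real Hilbert space $\mathcal H$, where $f_i$ is known only to client $i\in I:=\{1,\dots,N\}$. We study the problem

$$\operatorname*{minimize}_{x\in\mathcal H}\; f(x):=\frac1N\sum_{i\in I}f_i(x),\tag{1}$$

which is the basic model of federated learning [11]. Communication with the server is expensive and gradient steps are cheap, so a contacted client takes $K$ *local steps* before it replies. In round $t$, only a set $I_t\subset I$ of $S<N$ clients is contacted. We write $\kappa=L/\mu$ and $n=N/S$, and we omit the factor $\log(1/\varepsilon)$ from round counts.

SCAFFOLD [9] was designed for this setting. It corrects the local steps with control variates. With exact gradients and uniformly sampled clients, it is known to need $\mathcal O(n+\kappa)$ rounds. This is already the rate of SAGA [7], to which it reduces for $K=1$, so the guarantee shows no benefit from local steps. The proof treats the change of the gradient along a local path as an error, which forces the local step sizes of a round to sum to $\mathcal O(1/L)$. The same restriction appears in [10].

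Recently, Tovmasyan et al. [16] obtained sharp rates under Hessian similarity for SCAFFOLD with "Option I" control variates. They also show that partial participation can prevent the full benefit of local steps. We study the "Option II" control variates of [9], which need no extra gradient evaluation, and we assume no similarity.

Acceleration is known for other algorithms. ProxSkip [12] needs $\mathcal O(\sqrt\kappa)$ rounds under full participation. Client sampling was then treated as a separate problem, and $\mathcal O(n+\sqrt{n\kappa})$ rounds were obtained by 5GCS [8] and TAMUNA [4]. The former approximately solves regularized subproblems, in the spirit of Point-SAGA [6], and the latter takes a random number of local steps. Experiments in [12] suggest that a well-tuned SCAFFOLD is as fast as ProxSkip. To our knowledge, it has remained open whether local steps accelerate SCAFFOLD itself under partial participation.

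The answer depends on how the clients are selected. We consider two models.

**Assumption 1.1.** The sets $I_t$ are independent and uniformly distributed among the $S$-element subsets of $I$.

**Assumption 1.2.** The sets $I_t$ are deterministic, and there is an integer $\tau$ with $I_t\cup\dots\cup I_{t+\tau-1}=I$ for every $t$.

The first is the model of [9], and the second is the block-iterative condition used in [1]. The main instance of the second is *round-robin participation*: $n$ is an integer, the clients form $n$ cohorts of size $S$, and cohort $t\bmod n$ is active in round $t$. Such schedules model periodic availability. They have been studied for FedAvg [3], for a modification of SCAFFOLD [5], and for SAGA [14].

### Contributions

First, under Assumption 1.1, SCAFFOLD needs $\mathcal O(n+\sqrt{\ell n\kappa})$ rounds, where $\ell\le3+\ln(1+\kappa/n)$ (Theorem 2.2 and Corollary 2.3). The factor $\ell$ is bounded if $n$ is bounded, if $\kappa=\mathcal O(n)$, or if the objectives are quadratic.

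Second, the rate in Theorem 2.2 is sharp within a factor of $4$ for every parameter choice that it covers. Moreover, no choice with local step size at most $1/L$ improves on the order $n+\sqrt{n\kappa}$ (Proposition 2.6). In general a gap of $\sqrt\ell$ remains, which we do not close.

Third, under round-robin participation with $n\ge3$ and large $\kappa$, every such choice needs $\Omega(n\kappa)$ rounds (Theorem 3.3). A single local step attains this order (Proposition 3.5). For $\kappa\ge n$, replacing sampling by a fixed order therefore squares the complexity, up to the factor $\ell$.

Our starting point is an idea of Braun, Halbey, Pokutta and Woodstock [1] for block-coordinate Frank-Wolfe methods. They bound the progress of a whole window of cheap steps between two calls of an expensive oracle. The smooth convex interpolation inequality turns gradient differences into progress, and subadditivity of a perspective function merges the steps of the window. We apply this scheme to the local steps between two communications. It yields two progress terms: one contracts the control variates, and the other pays for the variance of client sampling.

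Sections 1.1 and 1.2 contain the preliminaries, the algorithm and the window estimate. Section 2 treats sampled clients, Section 3 treats deterministic schedules, and Section 4 lists open questions.

### 1.1 Notation and auxiliary results

Throughout, $0<\mu\le L$, the point $x^*$ solves (1), and $L$-smooth means that the gradient is $L$-Lipschitz continuous. We abbreviate $\operatorname{avg}a^i:=\frac1N\sum_{i\in I}a^i$.

**Fact 1.3** ([13, Theorem 2.1.5]). *If $\varphi\colon\mathcal H\to\mathbb R$ is convex and $L$-smooth, then for all $x,y\in\mathcal H$,*

$$\frac{\|\nabla\varphi(x)-\nabla\varphi(y)\|^2}{2L}\le\varphi(x)-\varphi(y)-\langle\nabla\varphi(y),x-y\rangle\le\frac L2\|x-y\|^2.\tag{2}$$

The left inequality is the interpolation inequality. Where [1] uses the perspective of a Huber loss, we use that of the squared norm. Its subadditivity follows from the Cauchy–Schwarz inequality.

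**Fact 1.4.** *For finitely many $a_k\in\mathcal H$ and $b_k>0$,*

$$\sum_k\frac{\|a_k\|^2}{b_k}\ge\frac{\|\sum_ka_k\|^2}{\sum_kb_k}.\tag{3}$$

For a local step size $\gamma>0$, set $T:=\gamma K$ and

$$\phi(a):=\frac1K\sum_{k=0}^{K-1}(1-\gamma a)^k=\frac{1-(1-\gamma a)^K}{Ta}.$$

If $0<\gamma a\le1$, then $0\le(1-\gamma a)^K\le e^{-Ta}\le1/(1+Ta)$. Hence

$$\frac1{1+Ta}\le\phi(a)\le\min\Big\{1,\frac1{Ta}\Big\}\le\frac2{1+Ta}.\tag{4}$$

### 1.2 Generic form of SCAFFOLD

**Algorithm 1** (SCAFFOLD with Option II [9]).

*Input:* a point $x_0$, control variates $(c_0^i)_{i\in I}$ (zero by default), a local step size $\gamma$, a number $K$ of local steps, and a server step size $\eta$.

For $t=0,1,\dots$:

1. Select $I_t\subset I$ with $|I_t|=S$, and set $c_t=\operatorname{avg}c_t^i$.
2. Each $i\in I_t$ starts from $y=x_t$, performs $y\leftarrow y-\gamma(\nabla f_i(y)-c_t^i+c_t)$ a total of $K$ times, and calls the result $y_t^i$.
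3. Set $c_{t+1}^i=c_t^i-c_t+(x_t-y_t^i)/T$ for $i\in I_t$, and $c_{t+1}^i=c_t^i$ otherwise.
4. Set $x_{t+1}=x_t+\frac\eta S\sum_{i\in I_t}(y_t^i-x_t)$.

The recursion is preserved if we replace $f_i$ by $f_i(x^*+\cdot)-f_i(x^*)-\langle\nabla f_i(x^*),\cdot\rangle$, $x_t$ by $x_t-x^*$, and $c_t^i$ by $c_t^i-\nabla f_i(x^*)$. In proofs we therefore assume

$$x^*=0,\qquad f_i(0)=0,\qquad\nabla f_i(0)=0\qquad(i\in I).\tag{5}$$

For an inactive client, let $y_t^i$ be the point it would have computed in step 2. In the coordinates (5), set

$$u_t^i=Tc_t^i,\qquad\bar u_t=Tc_t,\qquad v_t^i=u_t^i-\bar u_t,\qquad\delta_t^i=y_t^i-x_t.$$

Step 3 then reads $u_{t+1}^i=v_t^i-\delta_t^i$ for $i\in I_t$.

**Example 1.5** (Quadratic clients). If $f_i(x)=\frac12\langle x,H_ix\rangle$, each local step equals the previous one multiplied by $\mathrm{Id}-\gamma H_i$. Therefore

$$\delta_t^i=\phi(H_i)\,(v_t^i-TH_ix_t).\tag{6}$$

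For fixed $N,S,\mu,L$, selection rule and parameters $(\gamma,K,\eta)$, define

$$q:=\sup\,\limsup_{t\to\infty}\big(\mathbb E\|x_t-x^*\|^2\big)^{1/t},\qquad R:=\frac1{1-q},$$

with $R=\infty$ if $q\ge1$. The supremum is over all instances of (1) and all $x_0$, with the default control variates. Thus $R$ measures the worst-case number of rounds per constant-factor reduction of the error. Our upper bounds hold for arbitrary initial control variates.

The following window estimate puts no restriction on $K$.

**Lemma 1.6.** *Assume (5), let $i\in I$, let $0<\gamma\le1/(2L)$, and let $x,v\in\mathcal H$. Set $y_0=x$ and $y_{k+1}=y_k-\gamma(\nabla f_i(y_k)-v/T)$, and let $\delta=y_K-x$ and $w=v-\delta$. Then*

$$2\langle x,\delta-v\rangle+\mu T\|y_K\|^2+\Big(1+\frac1{LT}\Big)\|w\|^2+\frac{\|\delta\|^2}{2+\ln K}\le\|v\|^2.\tag{7}$$

*Proof.* Let $\varphi=f_i-\langle v,\cdot\rangle/T$ and $s_k=y_{k+1}-y_k=-\gamma\nabla\varphi(y_k)$. The left inequality of (2), applied to the pair $(0,y_k)$, gives

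$$\langle\nabla\varphi(y_k),y_k\rangle\ge\varphi(y_k)+\frac{\|\nabla f_i(y_k)\|^2}{2L}.$$

Expanding $\|y_k+s_k\|^2$, we obtain

$$\|y_{k+1}\|^2+2\gamma\varphi(y_k)+\frac{\|\gamma\nabla f_i(y_k)\|^2}{\gamma L}\le\|y_k\|^2+\|s_k\|^2.\tag{8}$$

The right inequality of (2) gives

$$2\gamma\big(\varphi(y_j)-\varphi(y_{j+1})\big)\ge(2-\gamma L)\|s_j\|^2\ge\tfrac32\|s_j\|^2.$$

Hence $2\gamma\varphi(y_k)\ge2\gamma\varphi(y_K)+\frac32\sum_{j=k}^{K-1}\|s_j\|^2$. We insert this into (8) and sum over $k$, as in the potential-function analysis of gradient descent (see [15]):

$$\|y_K\|^2+2T\varphi(y_K)+\sum_{k=0}^{K-1}\frac{\|\gamma\nabla f_i(y_k)\|^2}{\gamma L}+\sum_{k=0}^{K-1}\frac{3k+1}2\|s_k\|^2\le\|x\|^2.\tag{9}$$

Now apply (3) to both sums. Since $\sum_k\gamma\nabla f_i(y_k)=w$, the first is at least $\|w\|^2/(LT)$. Since $\sum_ks_k=\delta$ and

$$\sum_{k=0}^{K-1}\frac2{3k+1}\le2+\sum_{k=1}^{K-1}\frac1{k+1}\le2+\ln K,$$

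the second is at least $\|\delta\|^2/(2+\ln K)$. Strong convexity gives $2T\varphi(y_K)\ge\mu T\|y_K\|^2-2\langle v,y_K\rangle$. The claim now follows from the identity

$$\|y_K\|^2-\|x\|^2-2\langle v,y_K\rangle=2\langle x,\delta-v\rangle+\|w\|^2-\|v\|^2.\qquad\square$$

## 2 Uniformly sampled clients

In this section we show that the rate under Assumption 1.1 is governed by

$$\theta:=\min\Big\{\frac{\eta\mu T}{1+\mu T},\ \frac1{n(1+LT)}\Big\}.\tag{10}$$

The first term is the rate at which the server iterate improves, and the second is the rate at which the control variates improve. Acceleration comes from balancing the two.

### 2.1 Accelerated convergence

In the coordinates (5), let $U_t=\operatorname{avg}\|u_t^i\|^2$ and

$$\Psi_t:=\frac{1+\mu T}\eta\|x_t\|^2+n\Big(1+\frac1{LT}\Big)U_t-\frac12\|\bar u_t\|^2.$$

The first two terms are modelled on the Lyapunov function of Point-SAGA [6]. Because $\|\bar u_t\|^2\le U_t$, we have $\Psi_t\ge\|x_t\|^2/\eta$.

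**Lemma 2.1** (Progress in one round). *Suppose that Assumption 1.1 holds and that*

$$0<\gamma\le\frac1{2L},\qquad0<\eta\le\frac1{2+\ln K}+\frac1{4n^2}.\tag{11}$$

*Let $\mathbb E_t$ denote expectation conditional on $I_0,\dots,I_{t-1}$. Then*

$$\mathbb E_t\Psi_{t+1}\le\Psi_t-\mu T\|x_t\|^2-\frac{U_t}{LT}.$$

*Proof.* We drop the index $t$, and we mark quantities of round $t+1$ by $+$. Set $w^i=v^i-\delta^i$. Apply Lemma 1.6 to every client, active or not, and average. Since $\operatorname{avg}v^i=0$ and $\operatorname{avg}\|v^i\|^2=U-\|\bar u\|^2$, we get

$$2\langle x,\operatorname{avg}\delta^i\rangle+\mu T\operatorname{avg}\|y^i\|^2+\Big(1+\frac1{LT}\Big)\operatorname{avg}\|w^i\|^2\le U-\|\bar u\|^2-\frac{\operatorname{avg}\|\delta^i\|^2}{2+\ln K}.\tag{12}$$

Let $\Delta=\frac1S\sum_{i\in I_t}\delta^i$, so that $x_+=x+\eta\Delta$. Every client is active with probability $1/n$. Also $\eta\le1$, so $x_+$ is a convex combination of $x$ and the active $y^i$. Therefore

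$$\begin{aligned}
\mathbb E_t\|x_+\|^2&=\|x\|^2+2\eta\langle x,\operatorname{avg}\delta^i\rangle+\eta^2\,\mathbb E_t\|\Delta\|^2,\\
\mathbb E_t\|x_+\|^2&\le(1-\eta)\|x\|^2+\eta\operatorname{avg}\|y^i\|^2,\\
\mathbb E_tU_+&=(1-1/n)\,U+\operatorname{avg}\|w^i\|^2/n.
\end{aligned}$$

Multiply these relations by $1/\eta$, $\mu T/\eta$ and $n(1+1/(LT))$, respectively. Adding them and using (12) yields

$$\mathbb E_t\Psi_+\le\Psi-\mu T\|x\|^2-\frac U{LT}+\Big[\eta\,\mathbb E_t\|\Delta\|^2-\frac{\operatorname{avg}\|\delta^i\|^2}{2+\ln K}-\frac{\|\bar u\|^2+\mathbb E_t\|\bar u_+\|^2}2\Big].$$

It remains to show that the bracket is nonpositive. By convexity, $\operatorname{avg}\|\delta^i\|^2\ge\mathbb E_t\|\Delta\|^2$. Step 3 gives $\Delta/n=(1-1/n)\bar u-\bar u_+$, and hence

$$\frac{\|\bar u\|^2+\|\bar u_+\|^2}2\ge\frac{\|\Delta\|^2}{4n^2}.$$

The bound on $\eta$ in (11) completes the proof. $\square$

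**Theorem 2.2.** *Suppose that Assumption 1.1 and (11) hold, and let $\theta$ be given by (10). For every $K\ge1$, every initialization and every $t$, Algorithm 1 satisfies*

$$\mathbb E\|x_t-x^*\|^2\le\eta\,\mathbb E\Psi_t\le\eta\,(1-\theta)^t\,\Psi_0.$$

*In particular, $R\le1/\theta$.*

*Proof.* Comparing coefficients shows that $\mu T\|x_t\|^2+U_t/(LT)\ge\theta\Psi_t$. Lemma 2.1 then gives $\mathbb E_t\Psi_{t+1}\le(1-\theta)\Psi_t$, and we iterate. $\square$

**Corollary 2.3.** *Under Assumption 1.1, set*

$$\ell=\min\big\{4n^2,\ 3+\ln(1+\kappa/n)\big\},\qquad\gamma=\frac1{2L},\qquad K=\Big\lceil\sqrt{\ell\kappa/n}\Big\rceil,\qquad\eta=\frac1\ell.$$

*Then, for $\varepsilon\in(0,1)$, we have $\mathbb E\Psi_t\le\varepsilon\Psi_0$ as soon as*

$$t\ge\big(2n+4\sqrt{\ell n\kappa}\big)\ln(1/\varepsilon).$$

*Proof.* We first check (11). It is immediate if $\ell=4n^2$. Otherwise let $a=\kappa/n$. Since $\ell\le3+a$, we have $K\le1+\sqrt{a(3+a)}\le a+\frac52\le e(1+a)$, and so $2+\ln K\le\ell$.

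Next, $LT=K/2$ and $\mu T=K/(2\kappa)$. Thus

$$\frac1\theta=\max\Big\{\ell+\frac{2\ell\kappa}K,\ n+\frac{nK}2\Big\}\le\max\Big\{\ell+2\sqrt{\ell n\kappa},\ \frac{3n+\sqrt{\ell n\kappa}}2\Big\}.$$

Finally, $\ell\le4n\kappa$ implies $\ell\le2\sqrt{\ell n\kappa}$. $\square$

**Remark 2.4** (No logarithm for quadratics). If $f_i$ is quadratic, then $s_k=(\mathrm{Id}-\gamma H_i)^ks_0$ in the proof of Lemma 1.6. For $r\in[0,1]$, grouping the powers $r^{2k}$ and $r^{2k+1}$ gives

$$\Big(\sum_{k<K}r^k\Big)^2\le\sum_{k<K}(4k+3)r^{2k}\le6\sum_{k<K}\frac{3k+1}2r^{2k}.$$

By the spectral theorem, the last sum in (9) is at least $\|\delta\|^2/6$. For quadratic clients we may therefore replace $2+\ln K$ by $6$, and $\ell$ by $\min\{\ell,6\}$.

**Remark 2.5** (Stochastic gradients). Suppose that each local gradient is replaced by a conditionally unbiased estimate of variance at most $\sigma^2$. Compare a noisy round with an exact round from the same state and with the same $I_t$. Since $\mathrm{Id}-\gamma\nabla f_i$ is nonexpansive, the two values of $y_t^i$ differ by at most $K\gamma^2\sigma^2$ in mean square.

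View $\Psi$ as a positive semidefinite quadratic form in $(x,u^1,\dots,u^N)$. On the difference of the two new states, its expectation is at most $V:=(2+\mu T+\frac1{LT})K\gamma^2\sigma^2$. Minkowski's inequality gives $\sqrt{\mathbb E\Psi_{t+1}}\le\sqrt{(1-\theta)\mathbb E\Psi_t}+\sqrt V$, and hence

$$\sqrt{\mathbb E\Psi_t}\le(1-\theta)^{t/2}\sqrt{\Psi_0}+2\sqrt V/\theta.$$

The accelerated round count thus persists when the minibatches are large enough. We do not claim that the noise term is sharp.

### 2.2 Sharpness

**Proposition 2.6.** *Under Assumption 1.1, for all $\gamma\in(0,1/L]$, $K\ge1$ and $\eta>0$,*

$$R\ge\frac1{4\theta}\qquad\text{and}\qquad R\ge\frac{n+\sqrt{n\kappa}}5.$$

*Proof.* Let $\mathcal H=\mathbb R$, $x_0=1$ and $a\in\{\mu,L\}$. Take $f_i(x)=\frac a2x^2+\beta_ix$, where the $\beta_i$ sum to zero and do not all vanish. In the coordinates (5) we have $v_0^i=-T\beta_i$, and (6) gives $\delta_t^i=\phi(a)(v_t^i-Tax_t)$. By steps 3 and 4,

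$$\mathbb E_tx_{t+1}=\big(1-\eta Ta\phi(a)\big)x_t,\qquad\mathbb E_tv_{t+1}^i=\big(1-\phi(a)/n\big)v_t^i.$$

The conditional variance of $x_{t+1}$ equals

$$\eta^2\phi(a)^2\frac{N-S}{S(N-1)}\operatorname{avg}|v_t^i|^2,$$

and the coefficient is positive because $S<N$. Jensen's inequality now yields

$$q\ge\big(1-\eta Ta\phi(a)\big)^2\qquad\text{and}\qquad q\ge\big(1-\phi(a)/n\big)^2.\tag{13}$$

In particular,

$$1-q\le2\eta T\mu\,\phi(\mu)\qquad\text{and}\qquad1-q\le2\phi(L)/n.\tag{14}$$

By (4), this implies $1-q\le4\theta$ and $R\ge n/2$.

For the second claim we may assume $q<1$. Then (13) with $a=L$ forces $\eta TL\phi(L)<2$. Multiplying the two bounds in (14) gives $(1-q)^2\le8/(n\kappa)$. Hence $n+\sqrt{n\kappa}\le(2+\sqrt8)R\le5R$. $\square$

## 3 Deterministically scheduled clients

In Lemma 2.1, the term $\langle x,v^i\rangle$ from (7) vanishes on average because the active clients are drawn independently of the current state. A fixed order offers no such cancellation. We now show that acceleration is then lost.

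### 3.1 A lower bound for round-robin participation

Throughout this subsection, the schedule is round-robin with $n\ge3$, and $\gamma\le1/L$. Our divergent instances have nearly parallel directions of high curvature. This feature is borrowed from the counterexamples of Chen, He, Ye and Yuan [2] for multi-block ADMM. We add a rotational symmetry, which allows all values of $n$, $K$ and $\eta$ to be handled together.

Set $A:=n\eta T$ and $b(a):=1/\phi(a)-1$. By (4),

$$\max\{0,\,Ta-1\}\le b(a)\le Ta\qquad(\mu\le a\le L).\tag{15}$$

For $z\in\mathbb C\setminus\{0,1\}$, define

$$P(z):=(1-z^{-n})\Big(1+\frac1{n(z-1)}\Big),\qquad\chi_a(z):=1+P(z)\Big(b(a)+\frac{Aa}{n(z-1)}\Big).$$

We regard $\mathbb C^m$ as a real Hilbert space. For a Hermitian matrix $H$, the function $\frac12x^*Hx$ then has gradient $Hx$.

**Lemma 3.1** (Spectral criterion). *Let $D$ be a diagonal $m\times m$ matrix with $D^n=\mathrm{Id}$, and let $H$ be Hermitian with spectrum in $[\mu,L]$. Let $\lambda\in\mathbb C\setminus\{0\}$ and $Z=\lambda D$, and suppose that $Z-\mathrm{Id}$ is invertible. If*

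$$M:=\mathrm{Id}+b(H)P(Z)+\frac AnH(Z-\mathrm{Id})^{-1}P(Z)$$

*is singular, then $q\ge|\lambda|^2$.*

*Proof.* The matrices $H_t=D^tHD^{-t}$ are Hermitian, have period $n$, and share the spectrum of $H$. Give each client of cohort $j$ the function $\frac12x^*H_jx$, and start from zero control variates. Clients of one cohort then behave identically.

Let $g_t$ be the control variate written in round $t$, with $g_t=0$ for $t<0$. Let $d_t=(x_t-y_t^i)/T$ for $i\in I_t$. The active cohort enters round $t$ with control variate $g_{t-n}$, and $c_t=\frac1n\sum_{s=1}^ng_{t-s}$. Steps 3 and 4 become

$$d_t=g_t-g_{t-n}+\frac1n\sum_{s=1}^ng_{t-s},\qquad x_{t+1}=x_t-\frac And_t.\tag{16}$$

By (6), $\phi(H_t)^{-1}d_t=H_tx_t-g_{t-n}+c_t=H_tx_t-g_t+d_t$, that is,

$$g_t+b(H_t)d_t=H_tx_t.\tag{17}$$

The matrix $H(Z-\mathrm{Id})^{-1}Z$ is invertible and $M$ is not. We can therefore choose $x_0$ such that $H(Z-\mathrm{Id})^{-1}Zx_0$ lies outside the range of $M$.

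Suppose that $\limsup\|x_t\|^{1/t}<|\lambda|$. By (16) and (17), the same holds for $d_t$ and $g_t$. So the series $\hat x=\sum_{t\ge0}Z^{-t}x_t$ converges, as do the analogous series $\hat d$ and $\hat g$. Multiply (16) and (17) by $Z^{-t}$, use $Z^{-t}H_t=HZ^{-t}$, and sum over $t$. This gives

$$\hat d=P(Z)\hat g,\qquad(Z-\mathrm{Id})\hat x=Zx_0-\frac An\hat d,\qquad\hat g+b(H)\hat d=H\hat x.$$

Hence $M\hat g=H(Z-\mathrm{Id})^{-1}Zx_0$, which contradicts the choice of $x_0$. $\square$

We look for a singular $M$ with $\lambda$ near $1$. Set

$$\omega=e^{2\pi\mathrm i/n},\qquad\nu=n(\omega-1),\qquad B=b(L)+AL,\qquad G=\Big(1+\frac1\nu\Big)\Big(b(L)+\frac{AL}\nu\Big).$$

In the rest of this subsection, all constants implied by $\mathcal O(\cdot)$ are absolute.

**Lemma 3.2.** *The following hold.*

(i) *$|G|\ge B/40$ and $\arg G\in[-\pi+0.07,\,-0.07]$.*

(ii) *If $\lambda=1+\zeta/n$ with $0<|\zeta|\le\frac12$, then*

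$$P(\lambda)=1+\mathcal O(|\zeta|),\qquad\chi_L(\omega\lambda)=1+G\zeta\big(1+\mathcal O(|\zeta|)\big),\qquad\chi_\mu(\omega\lambda)=1+\mathcal O\big(b(\mu)+A\mu\big).$$

*Proof.* (i): We have $|\nu|=2n\sin(\pi/n)\in[5,2\pi]$ and $\arg(1/\nu)=-\frac\pi2-\frac\pi n\in[-\frac{5\pi}6,-\frac\pi2]$. Thus $1+1/\nu$ has real part in $[\frac45,1]$ and imaginary part at most $-\frac1{4\pi}$. Its argument lies in

$$\big[-\arcsin\tfrac15,\ -\arctan\tfrac1{4\pi}\big]\subset[-0.21,-0.07].$$

The second factor of $G$ is a sum of two terms in the sector of arguments $[-\frac{5\pi}6,0]$, so it lies in that sector. Projecting onto the bisector shows that its modulus is at least $\cos(\frac{5\pi}{12})\,B/(2\pi)\ge B/(8\pi)$. Both claims follow.

(ii): Since $\lambda^{-n}=\exp(-\zeta+\mathcal O(|\zeta|^2))$, we have $1-\lambda^{-n}=\zeta(1+\mathcal O(|\zeta|))$. This gives the first estimate. Next, $(\omega\lambda)^{-n}=\lambda^{-n}$ and $n(\omega\lambda-1)=\nu+\omega\zeta$, so

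$$P(\omega\lambda)=\zeta\,(1+1/\nu)\big(1+\mathcal O(|\zeta|)\big).$$

The third estimate follows. For the second, the lower bound $B/(8\pi)$ from (i) gives

$$b(L)+\frac{AL}{\nu+\omega\zeta}=b(L)+\frac{AL}\nu+\mathcal O(B|\zeta|)=\Big(b(L)+\frac{AL}\nu\Big)\big(1+\mathcal O(|\zeta|)\big).\qquad\square$$

**Theorem 3.3.** *There is an absolute constant $C$ with the following property. Consider round-robin participation with $n\ge3$, and let $\kappa\ge C$, $\gamma\in(0,1/L]$, $K\ge1$ and $\eta>0$. Then:*

(i) *$R\ge n\kappa/C$.*

(ii) *If $n\eta TL\ge C$ and $(1+n\eta)TL\le\kappa/C$, then $q>1$.*

*Both statements are witnessed by quadratic clients that share a common minimizer, in real dimension at most four.*

*Proof.* Let $\rho\in(0,\frac14)$ be a sufficiently small absolute constant, and suppose that $\kappa\ge\rho^{-3}$. The implied constants below do not depend on $\rho$. Write $\lambda=1+\zeta/n$. For $m=1$ and $H=a$, the matrix in Lemma 3.1 is the scalar $M=\chi_a(\lambda D)$. We distinguish three cases.

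*Case 1: $AL<\rho^{-2}$.* Then $A\mu\le\rho$. For real $\zeta\in[-2A\mu,0)$, the number $P(\lambda)$ is real and lies in $[\frac12,\frac32]$ by Lemma 3.2. The function

$$\chi_\mu(\lambda)=1+P(\lambda)\big(b(\mu)+A\mu/\zeta\big)$$

is therefore positive at $\zeta=-2A\mu$, and it tends to $-\infty$ as $\zeta\uparrow0$. So it has a zero in between. Lemma 3.1 with $D=1$ and $H=\mu$ gives

$$1-q\le\frac{4A\mu}n\le\frac4{\rho^2n\kappa}.$$

*Case 2: $B>\rho^2\kappa$.* Let $r=2/|G|$, so that $r\le80/B\le80\rho$. The function $\zeta\mapsto\chi_L(\omega\lambda)$ is holomorphic on $|\zeta|\le\frac12$. On the circle $|\zeta|=r$, Lemma 3.2 gives

$$|\chi_L(\omega\lambda)-(1+G\zeta)|=\mathcal O(r)<1\le|1+G\zeta|.$$

By Rouché's theorem, it has a zero with $|\zeta|<r$. Lemma 3.1 with $D=\omega$ and $H=L$ gives

$$1-q\le\frac{2r}n\le\frac{160}{\rho^2n\kappa}.$$

*Case 3: $AL\ge\rho^{-2}$ and $B\le\rho^2\kappa$.* We show that $q>1$. Let $|\zeta|=r:=\rho AL/B$, and note that $r\le\rho$. By (15), $TL\le1+b(L)\le B$. Together with Lemma 3.2(i), this yields

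$$b(\mu)\le\frac B\kappa\le\rho^2,\qquad\frac{A\mu}r=\frac B{\rho\kappa}\le\rho,\qquad\frac{(1+b(L))\,r}{AL}\le\rho,\qquad|G|r\ge\frac1{40\rho}.$$

Inserting these bounds into Lemma 3.2(ii) and the definition of $\chi_a$, we find

$$\begin{aligned}
\chi_\mu(\lambda)&=1+\mathcal O(\rho),&\qquad\chi_L(\lambda)&=\frac{AL}\zeta\big(1+\mathcal O(\rho)\big),\\
\chi_\mu(\omega\lambda)&=1+\mathcal O(\rho),&\qquad\chi_L(\omega\lambda)&=G\zeta\big(1+\mathcal O(\rho)\big).
\end{aligned}$$

All four numbers are nonzero, and

$$F(\zeta):=\frac{\chi_L(\omega\lambda)\,\chi_\mu(\lambda)}{\chi_\mu(\omega\lambda)\,\chi_L(\lambda)}=\frac{G\zeta^2}{AL}\big(1+\mathcal O(\rho)\big).$$

Along the arc $\zeta=re^{\mathrm i\vartheta}$ with $\vartheta\in[-\frac\pi2,0]$, the function $F$ has a continuous argument of the form $\arg G+2\vartheta+\mathcal O(\rho)$. Take $\rho$ so small that the error term is below $0.07$ in absolute value. By Lemma 3.2(i), this argument is greater than $-\pi$ at $\vartheta=0$ and smaller than $-\pi$ at $\vartheta=-\frac\pi2$. Hence there is a $\zeta$ with $\operatorname{Re}\zeta>0$ at which $F(\zeta)$ is a negative real number. For this $\zeta$ we have $|\lambda|>1$.

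Choose a real unit vector $e=(e_1,e_2)$ with $e_1^2F(\zeta)+e_2^2=0$. Set

$$\Pi=ee^{\mathsf T},\qquad H=\mu(\mathrm{Id}-\Pi)+L\Pi,\qquad D=\operatorname{diag}(\omega,1).$$

Then $b(H)=b(\mu)(\mathrm{Id}-\Pi)+b(L)\Pi$, and so $M=(\mathrm{Id}-\Pi)\chi_\mu(Z)+\Pi\chi_L(Z)$. Therefore

$$M\,\chi_\mu(Z)^{-1}e=\Big(e_1^2\,\frac{\chi_L(\omega\lambda)}{\chi_\mu(\omega\lambda)}+e_2^2\,\frac{\chi_L(\lambda)}{\chi_\mu(\lambda)}\Big)e=0.$$

Thus $M$ is singular, and Lemma 3.1 gives $q\ge|\lambda|^2>1$.

The three cases prove (i) with $C=160\rho^{-3}$. Since $B\le(1+n\eta)TL$ by (15), the hypotheses of (ii) place us in Case 3. $\square$

**Remark 3.4.** Fix $n\ge3$. For large $\kappa$, the parameters of Corollary 2.3 have $\eta=1/(4n^2)$ and $TL$ of order $\sqrt\kappa$, so Theorem 3.3(ii) applies. On one and the same instance, these parameters give accelerated convergence under sampling and unbounded iterates under round-robin participation.

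The obstruction belongs to SCAFFOLD. A method that freezes its iterate during each cycle can simulate accelerated gradient descent [13] in $\mathcal O(n\sqrt\kappa)$ rounds.

### 3.2 A matching upper bound

The following is a routine adaptation of the analysis of incremental aggregated gradient methods (see [17]). With $\tau=n$, it shows that Theorem 3.3(i) is sharp.

**Proposition 3.5.** *Under Assumption 1.2, let $K=1$ and $\eta\gamma=1/(4\tau L)$. Then $R\le4\tau\kappa$.*

*Proof.* Set $\alpha=\eta\gamma$, $h_t=f(x_t)-f(x^*)$ and $a_t=\|x_{t+1}-x_t\|$, and let $t\ge\tau$. Since $K=1$, every $c_t^i$ equals $\nabla f_i(x_s)$ for some $s\in\{t-\tau,\dots,t-1\}$. Moreover, $x_{t+1}=x_t-\alpha(\nabla f(x_t)+e_t)$, where

$$e_t=c_t-\nabla f(x_t)+\frac1S\sum_{i\in I_t}\big(\nabla f_i(x_t)-c_t^i\big),\qquad\|e_t\|\le2L\sum_{j=1}^\tau a_{t-j}.$$

By (2), the Cauchy–Schwarz inequality and $\|\nabla f(x_t)\|^2\ge2\mu h_t$,

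$$\begin{aligned}
h_{t+1}&\le h_t-\frac\alpha2\|\nabla f(x_t)\|^2-\Big(\frac1{2\alpha}-\frac L2\Big)a_t^2+\frac\alpha2\|e_t\|^2\\
&\le(1-\alpha\mu)h_t-\tau La_t^2+\frac L2\sum_{j=1}^\tau a_{t-j}^2.
\end{aligned}$$

Let $W_t=L\sum_{j=1}^\tau(\tau+1-j)a_{t-j}^2$. Then

$$W_{t+1}=W_t+\tau La_t^2-L\sum_{j=1}^\tau a_{t-j}^2\qquad\text{and}\qquad W_t\le\tau L\sum_{j=1}^\tau a_{t-j}^2.$$

Adding the two recursions gives

$$h_{t+1}+W_{t+1}\le(1-\alpha\mu)h_t+\Big(1-\frac1{2\tau}\Big)W_t\le\Big(1-\frac1{4\tau\kappa}\Big)(h_t+W_t).$$

The claim follows from $h_t\ge\frac\mu2\|x_t-x^*\|^2$. $\square$

## 4 Future work

Condition (11) damps the server step, and so Theorem 2.2 does not cover the common choice $\eta=1$. We do not know whether some constant $\eta$ is admissible for all $n$ and $K$ beyond quadratic objectives. If so, the factor $\sqrt\ell$ would disappear from Corollary 2.3.

Our lower bounds concern parameters that are constant in time. They leave open the case of two alternating cohorts, as well as schedules that are reshuffled after every cycle. Nonuniform sampling and objectives without strong convexity are also not covered.
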